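# Loss-tolerant security of quantum key distribution with intensity correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In fast decoy-state quantum key distribution (QKD) transmitters, the intensity of a pulse depends on earlier intensity settings. When only the maximum relative deviation $\delta$ and the range $\xi$ of these correlations are known, the available security proofs are asymptotic, restrict the eavesdropper, and give no key below a transmittance of order $\xi\delta^2$ at best. For the same source model, we prove composable finite-key security against all coherent attacks, with a key length in closed form. The key rate stays close to that of an ideal source up to a loss in decibels of order $\ln(1/\delta)+\delta^{-1}\ln[1+1/(\xi\delta)]$, an exponential improvement at fixed range. An explicit attack shows that this order is optimal for the standard decoy-state statistics, for every $\xi$. In particular, the assumption of a finite range can be dropped, and the threshold transmittance is then of order $\delta^2$.

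## 1 Introduction

Quantum key distribution (QKD) [1] lets two distant users establish a key whose secrecy does not depend on the computing power of an eavesdropper (Eve). Most systems use attenuated lasers with the decoy-state method [2–4], which gives a key rate proportional to the channel transmittance $\eta$. The method works because the photon number of a pulse is Eve's only clue to its intensity setting. At high clock rates this is no longer true: modulators retain a memory of earlier settings [5,6], so later pulses carry further clues.

Zapatero, Navarrete, Tamaki and Curty [7] gave the first general treatment of this problem. They assume a bound $\delta$ on the relative intensity error and a finite correlation range $\xi$, and they relate the yields of different settings through a Cauchy–Schwarz (CS) constraint. Their method has since been refined with pattern-resolved statistics [8], local monitoring [9] and nonlinear programming [10]. These analyses are asymptotic, and their key rate formula presumes that Eve's attack makes certain variances vanish. They are also very sensitive to loss.

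Finite-key proofs for correlated decoy-state sources are recent. Those of [11,12] treat bit and basis correlations, but not setting-dependent intensity correlations. The numerical framework of [13] includes the latter, although, as noted in [11], for a fully characterized photon-number distribution. The partially characterized case is described as open in [11].

Here we settle that case for the model of [7] and determine the order of the loss it tolerates. Our starting point is that the leakage is classical, since it passes entirely through photon numbers. The CS constraint works with purifications, and so it allows Eve to identify a setting unambiguously with a probability of order $\xi\delta^2$ or more. In reality, she can substantially change the odds between two settings only when the following pulses contain a very atypical number of photons. Outside those rare rounds, her advantage is a factor close to one, whatever the loss.

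Several of our tools have precedents. Drawing the settings after the detections is standard for uncorrelated sources [14], and Wang *et al.* [15] bounded the posterior probabilities of the settings for setting-independent intensity errors. A likelihood-ratio bound with rare exceptions is the idea behind approximate differential privacy [16]. Products of test factors have been used to analyze Bell tests [17]. One of our bounds uses the round partitioning of [18,19]. Another compares the whole source with an ideal one, as was done by different means in [20].

The paper is organized as follows. Sections 2.1 and 2.2 give the model and our replacement for the CS constraint. Sections 2.3 and 2.4 derive the decoy-state bounds and the key length. Section 2.5 states the loss threshold, and Sec. 2.6 compares it with the CS approach. Section 3 discusses limitations, and Sec. 4 contains the proofs. Two appendices give complementary results.

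## 2 Results

We consider decoy-state BB84 with $N$ rounds. In round $k$, Alice independently draws a setting $a_k\in\{\mu,\nu,\omega\}$ with probability $p_{a_k}>0$, a basis $x_k\in\{\mathrm Z,\mathrm X\}$ with probability $q_{x_k}>0$, and a uniform bit $r_k$. Bob draws a basis $y_k$ with probability $q_{y_k}$ and obtains an outcome $o_k$, which is a bit or "no click". As in [7], phase randomization and encoding are perfect, there are no other side channels, and Bob's no-click operator is the same in both bases. All announcements follow Bob's last measurement. The sifted key comes from the clicks with $a_k=\mu$ and $x_k=y_k=\mathrm Z$. Eve may act jointly on all $N$ pulses.

### 2.1 Model of the intensity correlations

Let $\Pi_n(\alpha)=e^{-\alpha}\alpha^n/n!$, and let bold letters denote full records, such as $\mathbf a=(a_1,\dots,a_N)$. Our assumptions are those of [7], except that the third is optional.

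**Assumption 1.** Given Alice's choices, the pulses are independent mixtures of BB84-encoded Fock states, with photon-number distributions
$$P_k(n|\mathbf a)=\int \Pi_n(\alpha)\,dg_{k,\mathbf a}(\alpha).\tag{1}$$
The unknown probability measure $g_{k,\mathbf a}$ depends only on $k$ and $a_1,\dots,a_k$.

**Assumption 2.** The measure $g_{k,\mathbf a}$ is supported on $[a_k^-,a_k^+]$, where $a^\pm=a(1\pm\delta)$ and $0<\delta<1$.

**Assumption 3.** The measure $g_{k,\mathbf a}$ does not depend on $a_j$ for $j<k-\xi$. Here $\xi\in\{1,2,\dots,\infty\}$, and $\xi=\infty$ imposes nothing.

We take $0\le\omega^+\le\nu^-$ and $0<\nu^+<\mu^-<\mu^+\le1$. The maximum and minimum of $\Pi_n$ on $[a^-,a^+]$ are then $\Pi_0^\pm(a)=e^{-a^\mp}$ and, for $n\ge1$, $\Pi_n^\pm(a)=\Pi_n(a^\pm)$. For a failure probability $\epsilon$, we also set
$$\gamma=\ln\frac{1+\delta}{1-\delta},\qquad \Lambda=\xi\mu^+,\qquad L=\ln\frac1\epsilon,\qquad [v]_\pm=\max\{\pm v,0\}.$$

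### 2.2 Quantifying the leakage

Let $n_k$ be the photon number of round $k$, and let $\mathbf a^{k\to b}$ be the record with $a_k$ replaced by $b$. What the later pulses reveal about $a_k$ is captured by the likelihood
$$z_k(b)=\prod_{j=k+1}^{\min\{k+\xi,N\}}P_j(n_j|\mathbf a^{k\to b}).\tag{2}$$

We *flag* certain rounds, in such a way that $z_k(b)\le e^s z_k(b')$ for all $b,b'$ in every unflagged round, and each round is flagged with probability at most $\beta$. Flags belong to the proof only, and the users never observe them. There are three options, each with its own statistical cost $L'$.

**Option I** (short range). For $\xi<\infty$, choose an integer $m\ge1$ and flag round $k$ if the next $\xi$ pulses contain more than $m$ photons in total. Set
$$s=\gamma m+2\delta\mu(\xi-1),\qquad \beta=\frac{\Lambda^{m+1}}{(m+1)!},\qquad L'=L.$$

**Option II** (long range). For $\xi<\infty$, choose $u\ge e^\gamma-1$ and flag round $k$ if $z_k(b)>e^sz_k(b')$ for some $b,b'$. With $H(u)=(1+u)\ln(1+u)-u$, set
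$$s=\gamma\Lambda(u+\gamma),\qquad \beta=6e^{-\Lambda H(u)},\qquad L'=(\xi+1)L.$$

**Option III** (any range). Here the source is compared with an ideal one, and the whole leakage is charged to $L'$. Flag no rounds, replace $\Pi_n^\pm(a)$ by $\Pi_n(a)$ in Eqs. (3) and (6) below, and set
$$s=\beta=0,\qquad L'=2L+N\mu\delta^2.$$

Call a family of weights $w(a,n)>-p_a$ *admissible* if, for every $n$,
$$e^s\sum_a[w(a,n)]_+\Pi_n^+(a)\le\sum_a[w(a,n)]_-\Pi_n^-(a).\tag{3}$$
We write $\ell_a(w)=\ln(1+w/p_a)$.

**Theorem 1 (likelihood-ratio constraint).** *Fix an option and admissible weights. Let $D_k\in\{0,1\}$ be any functions of $(\mathbf x,\mathbf y,\mathbf r,\mathbf o)$, and let $M_{a,n}$ count the unflagged rounds with $D_k=1$, $a_k=a$ and $n_k=n$. For every attack, except with probability $\epsilon$,*
$$\sum_{a,n}M_{a,n}\,\ell_a\big(w(a,n)\big)\le L'.\tag{4}$$
*In options I and II, for each $a$ and $x$ and except with probability $\epsilon$, the number of flagged rounds with $a_k=a$ and $x_k=y_k=x$ is at most*
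$$B_{a,x}=\Big(\sqrt{Np_aq_x^2\beta}+\sqrt{(\xi+1)L}\Big)^2.\tag{5}$$

In option III we put $B_{a,x}=0$. The proof is in Sec. 4.1. Note that Eq. (4) constrains the actual counts of a single run, not their expectations.

### 2.3 Decoy-state method

Let $Z_a$ be the number of clicks with setting $a$ and both bases Z. Let $E_a$ be the number of errors with setting $a$ and both bases X. We need the single-photon parts of $Z_\mu$ and $E_\mu$, denoted $Z_1$ and $E_1$. Define
$$
\begin{gathered}
c_2=\frac{e^s\Pi_2^+(\nu)}{\Pi_2^-(\mu)},\qquad
c_0=\frac{e^s\Pi_0^+(\nu)-c_2\Pi_0^-(\mu)}{\Pi_0^-(\omega)},\qquad
c_1=\frac{e^s\Pi_1^+(\nu)-c_0\Pi_1^-(\omega)}{\Pi_1^-(\mu)},\\
d_0=\frac{e^{-s}\Pi_0^-(\nu)}{\Pi_0^+(\omega)},\qquad
d_1=\frac{e^{-s}\Pi_1^-(\nu)-d_0\Pi_1^+(\omega)}{\Pi_1^+(\mu)}.
\end{gathered}\tag{6}
$$
Since $\nu^+<\mu^-$, we have $c_0>0$. We require $c_1>c_2$ and $d_1>0$, which holds for $\omega=0$ and hence for small $\omega$.

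Fix $0<t<\min\{p_\omega/c_0,\,p_\mu/c_1\}$ and take
$$w(\nu,n)=t,\qquad w(\omega,n)=-tc_0,\qquad w(\mu,1)=-tc_1,\qquad w(\mu,n\ne1)=-tc_2.$$
Equation (3) is an equality for $n=0,1$. It holds for $n\ge2$ by the choice of $c_2$, because $\Pi_n^+(\nu)/\Pi_n^-(\mu)$ decreases with $n$.

Apply Theorem 1 to the Z-basis clicks. Restoring the flagged rounds to the terms with negative weight only lowers the left side of Eq. (4), and at least $Z_\nu-B_{\nu,\mathrm Z}$ unflagged rounds have positive weight. Hence, except with probability $2\epsilon$,
$$Z_1\ge Z_1^{\rm L}:=\frac{(Z_\nu-B_{\nu,\mathrm Z})\ell_\nu(t)+Z_\omega\ell_\omega(-tc_0)+Z_\mu\ell_\mu(-tc_2)-L'}{\ell_\mu(-tc_2)-\ell_\mu(-tc_1)}.\tag{7}$$

For the X-basis errors, fix $0<t'<p_\nu$ and take
$$w(\nu,n)=-t',\qquad w(\omega,n)=t'd_0,\qquad w(\mu,1)=t'd_1,\qquad w(\mu,n\ne1)=0.$$
Again Eq. (3) is an equality for $n=0,1$. The case $n=1$ gives $e^sd_0\Pi_1^+(\omega)\le\Pi_1^-(\nu)$, which extends to $n\ge2$ because $\omega^+\le\nu^-$. Hence, except with probability $3\epsilon$,
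$$E_1\le E_1^{\rm U}:=B_{\mu,\mathrm X}+\frac{L'-E_\nu\ell_\nu(-t')-[E_\omega-B_{\omega,\mathrm X}]_+\,\ell_\omega(t'd_0)}{\ell_\mu(t'd_1)}.\tag{8}$$

### 2.4 Secret key length and asymptotic rate

Fix $t''\in(0,1)$ and set
$$E_{\rm ph}^{\rm U}=\frac{L-E_1^{\rm U}\ln(1-t'')}{\ln(1+t''q_{\rm X}^2/q_{\rm Z}^2)}.\tag{9}$$
Let $h$ be the binary entropy. Define $\Psi(z,v)=z\,[1-h([v]_+/z)]$ if $z>2[v]_+$, and $\Psi(z,v)=0$ otherwise. This function is continuous, homogeneous of degree one, and nondecreasing in $z$.

Suppose that error correction discloses at most $\lambda_{\rm EC}$ bits, a number determined by the announced counts. Verification uses a two-universal hash of $\lceil\log_2(1/\epsilon_{\rm cor})\rceil$ bits, and privacy amplification uses two-universal hashing.

**Theorem 2 (finite-key security).** *Let the option and its parameters, and $t,t',t''$, be fixed before the run. For every source obeying Assumptions 1–3, every attack and every $\epsilon_{\rm PA}\in(0,1)$, a key of length*
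$$l=\Big[\Big\lfloor\Psi(Z_1^{\rm L},E_{\rm ph}^{\rm U})-\lambda_{\rm EC}-\log_2\frac{1}{\epsilon_{\rm cor}\epsilon_{\rm PA}^2}\Big\rfloor\Big]_+\tag{10}$$
*is $\epsilon_{\rm cor}$-correct and $(2\sqrt{6\epsilon}+\epsilon_{\rm PA})$-secret.*

The proof is in Sec. 4.2. To take the asymptotic limit, introduce the gains $Q_a=Z_a/(Np_aq_{\rm Z}^2)$ and the error gains $G_a=E_a/(Np_aq_{\rm X}^2)$. Let $\lambda_{\rm EC}=f_{\rm EC}Z_\mu h(e_{\rm d})$, where $e_{\rm d}$ is the bit error rate. In options I and II, choosing $t,t',t''\propto N^{-1/2}$ makes $l/N$ approach the positive part of
$$
\begin{gathered}
K_\infty=p_\mu q_{\rm Z}^2\big[\Psi(Q_1^{\rm L},G_1^{\rm U})-f_{\rm EC}Q_\mu h(e_{\rm d})\big],\\
Q_1^{\rm L}=\frac{Q_\nu-\beta-c_0Q_\omega-c_2Q_\mu}{c_1-c_2},\qquad
G_1^{\rm U}=\beta+\frac{G_\nu-d_0[G_\omega-\beta]_+}{d_1}.
\end{gathered}\tag{11}
$$
No condition on Eve is needed. For $\delta=s=\beta=\omega=0$, these are the vacuum-plus-weak decoy bounds of [21].

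### 2.5 Maximum tolerable loss

To isolate the effect of the correlations, we use a *reference channel* without dark counts. An $n$-photon pulse clicks with probability $1-(1-\eta)^n$, and a click in matching bases is wrong with probability $e_{\rm d}$. As usual, all loss and noise are attributed to Eve.

Let $K_0(\eta)$ be the value of Eq. (11) on this channel for an ideal source, that is, for $\delta=s=\beta=0$. It is of order $\eta$ when $e_{\rm d}$ is small. Define
$$\Phi(\delta,\xi)=\ln\frac1\delta+\frac1\delta\ln\Big(1+\frac1{\xi\delta}\Big).\tag{12}$$

**Theorem 3 (loss threshold).** *Fix $0=\omega<\nu<\mu<1$, the probabilities $p_a$ and $q_x$, the values $e_{\rm d}$ and $f_{\rm EC}$, and a tolerance $\zeta>0$. There are constants $c,C,\delta_0>0$ such that the following holds for all $\delta\le\delta_0$ and all $\xi\in\{1,2,\dots,\infty\}$.*

*(a) Suppose that $\ln(1/\eta)\le c\,\Phi$, or that $\eta\ge C\delta^2$. Then, for every source obeying Assumptions 1–3, Theorem 2 gives an asymptotic rate of at least $K_0(\eta)-\zeta\eta$ on the reference channel.*

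*(b) Suppose that $\ln(1/\eta)\ge C\,\Phi$, or that $\xi\ge\delta^{-2}$ and $\eta\le c\,\delta^2$. Then, for some such source, Eve can reproduce the asymptotic values of all $Q_a$ and $G_a$ and the bit error rate of the reference channel while learning both sifted keys.*

The two parts are proved in Secs. 4.3 and 4.4. Together they fix the order of the largest tolerable value of $\ln(1/\eta)$ as $\Phi$. This is $\delta^{-1}\ln(1/\delta)$ for a fixed range, and $\ln(1/\delta)+1/(\xi\delta^2)$ for $\xi\ge1/\delta$. For $\xi\ge\delta^{-2}$, the threshold transmittance is of order $\delta^2$.

### 2.6 Comparison with the Cauchy–Schwarz constraint

Appendix A shows that the CS programs of [7–10], with overlap parameters at most $\tau$, give no key on the reference channel when
$$\eta\le\frac{(1-\tau)\,\mu^-}{2(1+\mu^-)}.\tag{13}$$
This holds even if they are solved exactly. The appendix also shows that any overlap parameter valid for all sources in the model obeys
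$$\tau\le\Big(\sum_ap_ae^{-a\delta^2/2}\Big)^{2\xi}.\tag{14}$$
At fixed protocol parameters, those programs therefore stop at $\ln(1/\eta)\le[\ln(1/\xi\delta^2)]_++O(1)$. For a fixed range, $\Phi$ is exponentially larger. Option III, which assumes nothing about the range, already matches the best order that they could reach for $\xi=1$.

We have not optimized the constants in Theorem 3, but Eq. (11) can be evaluated by hand. Take $\delta=10^{-2}$, $\xi=1$, $\mu=0.5$, $\nu=0.05$, $\omega=0$, $p_\mu\ge1/2$, $e_{\rm d}=0.01$ and $f_{\rm EC}=1.16$, with the nominal gains $Q_a=1-e^{-\eta a}$. Option I with $m=9$ gives
$$s\approx0.180,\quad \beta<3\times10^{-10},\quad c_1\approx0.1905,\quad c_2\approx0.0194,\quad d_1\approx0.1291.$$
At 60 dB of loss, $Q_1^{\rm L}\approx0.234\,\eta$ and $G_1^{\rm U}\approx0.0042\,\eta$. The rate is then about $0.157\,p_\mu q_{\rm Z}^2\eta$, against $0.226\,p_\mu q_{\rm Z}^2\eta$ for the ideal source, so about 69% of it survives.

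For the same parameters, the overlaps of [7] satisfy $1-\tau>0.028$, so Eq. (13) leaves no key beyond 24 dB. Even the best overlap allowed by Eq. (14) leaves no key beyond 55 dB.

## 3 Discussion

We have shown that the two parameters introduced in [7] suffice for composable finite-key security against general attacks. At moderate loss, $\delta$ alone suffices. The severe distance limits found earlier for short-range correlations come largely from the CS constraint rather than from the source. In option I the statistical cost $L'$ is the same as for an uncorrelated source, and Appendix B extends this feature to decaying correlations of unbounded range.

The results have limits. We do not treat encoding flaws, bit and basis correlations or detector mismatch, which are covered in [12,13]. The analysis needs the leakage to pass through photon numbers, so it excludes setting-dependent pulse shapes. It also needs Assumption 2 for every setting, including the weakest. We do not claim to improve on every CS bound at low loss, particularly for well-characterized sources.

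Theorems 1 and 2 allow dark counts and $\omega>0$, whereas Theorem 3 omits both. Its converse concerns the per-setting statistics used in [7] and in standard implementations. It does not rule out protocols that insert vacuum guard pulses, or that sort the counts by the *subsequent* settings. Determining how much such statistics help is a natural next step.

## 4 Methods

### 4.1 Likelihood-ratio constraint

We prove Theorem 1 in five steps. If $\omega=0$, a later round with that setting is empty and contributes a factor 1 to every likelihood ratio below.

*Step 1: flags in option I.* Each factor of $z_k(b)/z_k(b')$ is at most $\Pi_{n_j}^+(a_j)/\Pi_{n_j}^-(a_j)$. This is at most $e^{2\delta\mu}$ if $n_j=0$, and at most $e^{\gamma n_j}$ otherwise. If the window holds between 1 and $m$ photons, at most $\xi-1$ of its pulses are empty, so the ratio is at most $e^s$. The same bound holds for an empty window, since $2\delta\mu\le\gamma$.

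Given $\mathbf a$, the photon number of the window is stochastically dominated by a Poisson variable of mean $\Lambda$. It therefore exceeds $m$ with probability at most $\beta$.

*Step 2: flags in option II.* Fix $\mathbf a$, $b$ and $b'$, and put $\theta=\gamma^{-1}\ln(1+u)\ge1$. For $j>k$, the laws of $n_j$ under $\mathbf a^{k\to b}$, $\mathbf a^{k\to b'}$ and $\mathbf a$ are Poisson mixtures over the same interval $[a_j^-,a_j^+]$. The functions $x^\theta$ and $x^{-\theta}$ are convex. Hence the $\theta$-th moment of the $j$-th factor of $z_k(b)/z_k(b')$ is at most the maximum, over $\alpha,\alpha',\alpha''$ in that interval, of
$$\sum_n\Pi_n(\alpha'')\Big[\frac{\Pi_n(\alpha)}{\Pi_n(\alpha')}\Big]^\theta=\exp\big[\alpha''(e^{\theta v}-1-\theta v)+\theta v(\alpha''-\bar\alpha)\big].$$
Here $v=\ln(\alpha/\alpha')$, and $\bar\alpha$ is a point between $\alpha$ and $\alpha'$ with $\alpha-\alpha'=\bar\alpha v$.

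We have $|v|\le\gamma$ and $|\alpha''-\bar\alpha|\le\gamma\mu^+$, so the exponent is at most $\mu^+[u-(1-\gamma)\ln(1+u)]$. The factors are independent given $\mathbf a$, and Markov's inequality gives
$$\Pr[z_k(b)>e^sz_k(b')\,|\,\mathbf a]\le e^{-\theta s+\Lambda[u-(1-\gamma)\ln(1+u)]}=e^{-\Lambda H(u)}.$$
Summing over the six ordered pairs bounds the flag probability by $\beta$.

*Step 3: number of flags.* Let $I_k$ indicate that round $k$ is flagged, $a_k=a$ and $x_k=y_k=x$. Given $\mathbf a$, the flag depends only on photon numbers after round $k$. Moreover, $(a_k,x_k,y_k)$ is independent of the settings, bases and photon numbers of earlier rounds. Conditioned on those earlier variables, $I_k$ thus has mean at most $p_aq_x^2\beta$.

Now split the rounds into classes by the value of $k$ modulo $\xi+1$. Since $I_k$ is determined by the rounds up to $k+\xi$, iterated conditioning gives, for each class $\mathcal C$ and any $\theta>0$,
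$$\mathbb E\exp\Big(\theta\sum_{k\in\mathcal C}I_k\Big)\le\exp\big[|\mathcal C|\,p_aq_x^2\beta\,(e^\theta-1)\big].$$
By Hölder's inequality, $Y=\sum_kI_k/(\xi+1)$ satisfies $\mathbb Ee^{\theta Y}\le e^{\lambda(e^\theta-1)}$, where $\lambda=Np_aq_x^2\beta/(\xi+1)$. For $y>\lambda$, the choice $e^\theta=y/\lambda$ yields
$$\Pr[Y\ge y]\le e^{-y\ln(y/\lambda)+y-\lambda}\le e^{-(\sqrt y-\sqrt\lambda)^2}.$$
Taking $y=(\sqrt\lambda+\sqrt L)^2$ proves Eq. (5).

*Step 4: Eq. (4) in options I and II.* Given $(\mathbf n,\mathbf x,\mathbf r)$, the emitted state does not depend on $\mathbf a$. For every attack, the joint law therefore has the form
$$\Big[\prod_kp_{a_k}P_k(n_k|\mathbf a)\Big]\,W(\mathbf x,\mathbf y,\mathbf r,\mathbf o\,|\,\mathbf n),\tag{15}$$
and the attack enters only through $W$. Let $\mathcal G_k$ denote all these variables except $a_k$. By Bayes' rule,
$$\Pr[a_k=b\,|\,\mathcal G_k]\propto p_b\,P_k(n_k|\mathbf a^{k\to b})\,z_k(b).\tag{16}$$

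Define $X_k=1+w(a_k,n_k)/p_{a_k}$ if $D_k=1$ and round $k$ is unflagged, and $X_k=1$ otherwise. Then $X_k>0$, and $\ln\prod_kX_k$ is the left side of Eq. (4). Both $D_k$ and the flag are determined by $\mathcal G_k$. For an unflagged round with $D_k=1$, Eq. (16) shows that $\mathbb E[X_k-1|\mathcal G_k]$ is a positive multiple of
$$\sum_bw(b,n_k)\,P_k(n_k|\mathbf a^{k\to b})\,z_k(b).$$
This sum is nonpositive by Eq. (3), because $\max_bz_k(b)\le e^s\min_bz_k(b)$. In all cases, then,
$$\mathbb E[X_k|\mathcal G_k]\le1.\tag{17}$$

In option I the flags depend only on $\mathbf n$, so every $X_j$ with $j\ne k$ is determined by $\mathcal G_k$. Removing one factor at a time with Eq. (17) gives $\mathbb E\prod_kX_k\le1$.

In option II, $X_j$ is determined by $\mathcal G_k$ whenever $|j-k|>\xi$. The same argument applies within each class modulo $\xi+1$, and Hölder's inequality gives $\mathbb E\prod_kX_k^{1/(\xi+1)}\le1$. In both options, Markov's inequality proves Eq. (4).

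*Step 5: Eq. (4) in option III.* Let $\Pr_0$ be the law (15) with the same $W$ and with the ideal distributions $\Pi_n(a_k)$. For this source $z_k(b)$ does not depend on $b$. Step 4 without flags then shows that the event $F$ that Eq. (4) fails has $\Pr_0[F]\le e^{-L'}$.

The actual law has density $\Delta=\prod_kP_k(n_k|\mathbf a)/\Pi_{n_k}(a_k)$ with respect to $\Pr_0$. For $a>0$ and $\alpha\in[a^-,a^+]$,
$$\sum_n\frac{\Pi_n(\alpha)^2}{\Pi_n(a)}=e^{(\alpha-a)^2/a}\le e^{\mu\delta^2}.$$
Convexity and independence given $\mathbf a$ imply $\mathbb E_0\Delta^2\le e^{N\mu\delta^2}$. Therefore $\Pr[F]\le(\Pr_0[F]\,\mathbb E_0\Delta^2)^{1/2}\le\epsilon$. ∎

### 4.2 Phase errors and secrecy

We prove Theorem 2. Alice may draw $(\mathbf a,\mathbf n)$ first, since they are independent of her bits and bases. In each single-photon signal round, she may send half of a Bell pair and measure the other half later. Bob may first apply his basis-independent click filter and then complete his measurement.

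Consider the virtual protocol in which both users measure X in the single-photon key rounds, and let $E_{\rm ph}$ be the number of errors they find there. All single-photon signal clicks with matching bases are now measured in the same way. Their labels Z or X can thus be drawn last, independently, with odds $q_{\rm Z}^2:q_{\rm X}^2$. Each error then contributes a factor of mean one to the product in
$$\mathbb E\Big[(1+t''q_{\rm X}^2/q_{\rm Z}^2)^{E_{\rm ph}}(1-t'')^{E_1}\Big]=1.$$
Markov's inequality and Eqs. (7)–(9) give
$$\Pr\big[Z_1<Z_1^{\rm L}\ \text{ or }\ E_{\rm ph}>E_{\rm ph}^{\rm U}\big]\le6\epsilon.\tag{18}$$

The rest follows the variable-length argument of [22] and uses two published results.

- *Uncertainty relation* [23]. If Alice's share of a tripartite state consists of $z$ qubits, her Z and X outcomes satisfy $H_{\min}^{\varepsilon}(\mathrm Z|\text{Eve})+H_{\max}^{\varepsilon}(\mathrm X|\text{Bob})\ge z$.
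- *Leftover hashing* [24]. Two-universal hashing to $l$ bits leaves a trace distance of at most $2\varepsilon+\frac12 2^{(l-H_{\min}^\varepsilon)/2}$ from an ideal key.

Give Eve the record $\Omega$ of all settings, photon numbers, bases and clicks, together with the X-basis test data. This record has the same law in the actual and virtual protocols, and it fixes $Z_1$, $Z_1^{\rm L}$, $E_{\rm ph}^{\rm U}$ and $l$. Let $\kappa_\Omega$ be the conditional probability of the event in Eq. (18).

Suppose that $l>0$ and $\kappa_\Omega<1$, so that $Z_1\ge Z_1^{\rm L}$. Conditioning on $E_{\rm ph}\le E_{\rm ph}^{\rm U}$ moves the law of the virtual outcomes by a purified distance $\sqrt{\kappa_\Omega}$. It leaves at most $2^{Z_1h(E_{\rm ph}^{\rm U}/Z_1)}$ possible strings for Alice, given Bob's string. By the uncertainty relation, Alice's single-photon key bits satisfy
$$H_{\min}^{\sqrt{\kappa_\Omega}}\ge\Psi(Z_1,E_{\rm ph}^{\rm U})\ge\Psi(Z_1^{\rm L},E_{\rm ph}^{\rm U}),$$
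and so does her whole sifted key.

Error correction, the verification hash and its verdict lower this entropy by at most $\lambda_{\rm EC}+\log_2(4/\epsilon_{\rm cor})$. With the length (10), leftover hashing bounds the conditional distance from an ideal key by $2\sqrt{\kappa_\Omega}+\epsilon_{\rm PA}$. This bound is trivial if $l=0$ or $\kappa_\Omega=1$. Averaging over $\Omega$ with Jensen's inequality and Eq. (18) proves secrecy. Correctness follows from the verification hash. ∎

### 4.3 Achievable loss

We prove Theorem 3(a). Here and in Sec. 4.4, implied constants depend only on the quantities fixed in the theorem.

On the reference channel, clicks are independent given $\mathbf a$. Up to fluctuations that vanish as $N\to\infty$, every source gives
$$Q_a/\eta=(1-e^{-\eta a})/\eta+O(\delta),\qquad G_a=e_{\rm d}Q_a.$$
By Eq. (11), $K_\infty/\eta$ is a continuous function of $\delta$, $s$, $\beta/\eta$ and the bounded ratios $Q_a/\eta$. Uniform continuity provides an $s_0\in(0,1)$ such that
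$$\delta,\ s,\ \beta/\eta\le s_0\quad\Longrightarrow\quad K_\infty\ge K_0(\eta)-\zeta\eta.\tag{19}$$

First suppose that $\eta\ge C\delta^2$. Use option III with $t=t'=\delta/\sqrt\eta$ and $t''=N^{-1/2}$. Expanding the logarithms in Eqs. (7) and (8), the normalized single-photon bounds differ asymptotically from those of the ideal source by
$$O(\delta\eta+t\eta+\delta^2/t)=O(\eta/\sqrt C).$$
By the continuity and homogeneity of $\Psi$, the claim holds for large $C$.

Now suppose that $\ln(1/\eta)\le c\,\Phi$ with $c\le s_0^2/288$, and write $\psi=\delta^{-1}\ln[1+1/(\xi\delta)]$. If $\psi<\ln(1/\delta)$, then $\eta\ge\delta\ge C\delta^2$ for small $\delta$, and the previous case applies.

Otherwise $\Phi\le2\psi$, and $\xi\delta^2\le1/\psi\le1/\ln(1/\delta)$. Use option II with $u=s_0/(2\gamma\Lambda)$. For small $\delta$ we have $\gamma\le3\delta$, and $\gamma^2\Lambda$ is as small as we wish. Hence $u\ge2\gamma\ge e^\gamma-1$ and $s\le s_0$. From $H(u)\ge\frac u2\ln(1+u)$, $\Lambda\le\xi$ and the concavity of the logarithm,
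$$\Lambda H(u)\ge\frac{s_0}{12\delta}\ln\Big(1+\frac{s_0}{6\xi\delta}\Big)\ge\frac{s_0^2}{72}\,\psi.$$
Since $\ln(1/\eta)\le s_0^2\psi/144$, it follows that
$$\beta/\eta\le6e^{-s_0^2\psi/144}\le6\,\delta^{s_0^2/144}.$$
This is below $s_0$ for small $\delta$, so Eq. (19) applies. ∎

### 4.4 A matching attack

We prove Theorem 3(b) with a photon-number-splitting attack [25] guided by side information. Attacks of this kind on distinguishable decoy states were studied in [26].

*The source.* Let $J=\min\{\xi,\lfloor\delta^{-2}\rfloor\}$, and divide the rounds into blocks made of one *head* and $J$ *followers*. Each head has its nominal intensity. The followers have intensities $a_j^+$ if the head's setting is $\nu$, and $a_j$ otherwise. This source obeys Assumptions 1–3.

Given the head's setting, the followers' photon numbers are independent and identically distributed, and independent of the head's photon number. Their likelihood ratio for head setting $\nu$ against $\mu$ is
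$$R=\prod_j\rho(n_j),\qquad \rho(n)=\frac{\sum_ap_a\Pi_n(a^+)}{\sum_ap_a\Pi_n(a)}\ge(1+\delta)^ne^{-\delta}.\tag{20}$$
Put $\chi=2\mu e^{-\mu}/(\nu e^{-\nu})>2$. Let $\pi_a$ be the probability that $R\ge\chi$ when the head's setting is $a$. By construction, $\pi_\nu\ge\chi\pi_\mu$.

*How often $R$ is large.* We claim that
$$\ln(1/\pi_\mu)=O\big(\delta^{-1}\ln[1+1/(J\delta)]\big).\tag{21}$$
Let $\bar P=\sum_ap_a\Pi_2(a)$ and $C_1=32\ln(2\chi)/\bar P$.

If $J\delta<C_1$, take $m=\lceil2(C_1+\ln\chi)/\delta\rceil$. By Eq. (20), $m$ photons among the followers force $R\ge\chi$. Keeping only the case in which all followers have setting $\mu$,
$$\pi_\mu\ge p_\mu^J\,\Pi_m(J\mu)\ge(p_\mu/e)^J(J\mu/m)^m.$$
Here $J$ and $m$ are $O(1/\delta)$, and $1/(J\delta)>1/C_1$, so Eq. (21) follows.

If $J\delta\ge C_1$, take $\theta=C_1/(J\delta^2)$, which lies in $[2,1/\delta]$. Expectations now refer to head setting $\mu$. We have $\mathbb E\rho=1$ and $\rho(2)\ge1+\delta/2$. The inequality $(1+x)^\theta\ge1+\theta x+\frac14\theta^2[x]_+^2$ then gives $\mathbb E\rho^\theta\ge1+\bar P\theta^2\delta^2/16$, and so
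$$\mathbb ER^\theta\ge e^{J\bar P\theta^2\delta^2/32}=(2\chi)^\theta.$$
On the other hand, the joint convexity of $x^{2\theta}y^{1-2\theta}$ gives
$$\mathbb E\rho^{2\theta}\le\max_a\exp\big\{a[(1+\delta)^{2\theta}-1-2\theta\delta]\big\}\le e^{5\theta^2\delta^2}.$$
Finally, $\mathbb ER^\theta\le\chi^\theta+(\pi_\mu\,\mathbb ER^{2\theta})^{1/2}$. These three bounds imply $\pi_\mu\ge e^{-5C_1^2/(J\delta^2)}$, which gives Eq. (21) because $J\delta\ge1$.

When $J=\lfloor\delta^{-2}\rfloor$, the right side of Eq. (21) is $O(1)$. Otherwise $J=\xi$. Consequently,
$$\ln\frac{J+1}{\pi_\mu}=O(\Phi)\ \text{ for all }\xi,\qquad \frac{J+1}{\pi_\mu}=O(\delta^{-2})\ \text{ for }\xi\ge\delta^{-2}.\tag{22}$$

*The attack.* Eve measures all photon numbers and blocks every pulse except some two-photon heads. She selects such a head with probability $v_0+v_1$ if $R\ge\chi$, and with probability $v_0$ otherwise. She stores one of its photons and delivers the other without loss, applying a Pauli Y flip with probability $e_{\rm d}$. Once the bases are announced, she knows both users' sifted bits.

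The error rates and the gain $Q_\omega=0$ agree with the reference channel. The other two gains agree if
$$v_0+v_1\pi_a=g_a:=\frac{(J+1)\,Q_a}{\Pi_2(a)},\qquad a\in\{\mu,\nu\},$$
where $Q_a=\eta a[1+O(\delta+\eta)]$ are the reference gains of this source.

Under either hypothesis of (b), $\eta$ is small when $\delta$ is. Hence $g_\nu/g_\mu=\frac\chi2[1+O(\delta+\eta)]$ lies in $[1,\chi]$. The solution therefore satisfies
$$v_1=\frac{g_\nu-g_\mu}{\pi_\nu-\pi_\mu}\in\Big[0,\frac{g_\mu}{\pi_\mu}\Big],\qquad v_0=g_\mu-v_1\pi_\mu\in[0,g_\mu].$$
Thus $v_0+v_1=O\big(\eta(J+1)/\pi_\mu\big)$. By Eq. (22), this is at most 1 under either hypothesis, for $C$ large and $c$ small. The attack is therefore well defined. ∎

## Appendix A: Loss limit of the Cauchy–Schwarz programs

The programs of [7–10] minimize the single-photon signal gain over yields $Y_{n,\mathsf v}$. The label $\mathsf v$ is the current setting, possibly together with earlier ones. The yields must be compatible with the observed gains. For labels that differ in the current setting, they must also obey the CS constraint, or a linear relaxation of it. For an overlap parameter $\tau$, that constraint can be written as
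$$\big|\arcsin\sqrt{Y_{n,\mathsf v}}-\arcsin\sqrt{Y_{n,\mathsf v'}}\big|\le\arcsin\sqrt{1-\tau}.$$
It holds automatically when both yields are at most $1-\tau$.

Start from the reference yields $1-(1-\eta)^n$, and let $P(n|\mathsf v)$ be the true photon-number distribution. For each label whose current setting is $\mu$, set $Y_{1,\mathsf v}=0$ and raise $Y_{2,\mathsf v}$ by $\eta P(1|\mathsf v)/P(2|\mathsf v)\le2\eta/\mu^-$.

This changes no gain, and all one- and two-photon yields remain at most $2\eta(1+1/\mu^-)$. Under Eq. (13), with $\tau$ bounding the overlap parameters for $n=1,2$, the new yields are feasible. The certified single-photon gain is then zero.

To obtain Eq. (14), fix a round $k$ and two settings $b\ne b'$. The model contains a source whose next $\xi$ intensities are $a_j^+$ if $a_k=b$, and $a_j^-$ if $a_k=b'$. Each of these rounds multiplies the overlap of the two purified states by
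$$\sum_ap_a\sum_n\sqrt{\Pi_n(a^+)\Pi_n(a^-)}=\sum_ap_ae^{-a(1-\sqrt{1-\delta^2})}\le\sum_ap_ae^{-a\delta^2/2}.$$
Since $\tau$ must be a lower bound on the squared overlap, Eq. (14) follows.

Lastly, the overlap parameters of [7] for settings $a,b$ and $n\ge1$ are at most $e^{2\delta(a+b)-2\gamma}$. This gives the value quoted in Sec. 2.6.

## Appendix B: Decaying correlations of unbounded range

Unbounded correlations are usually handled by truncating them at a length that grows with $N$ [19,27]. Here no truncation is needed. Suppose that each intensity $\alpha_k\in[a_k^-,a_k^+]$ is a function of $a_1,\dots,a_k$. It may also depend on noise that is independent of the users' choices, on which we condition. Suppose further that changing $a_{k-i}$ alone changes $\alpha_k$ by a factor of at most $e^{\gamma_i}$, where $0<\Gamma=\sum_{i\ge1}\gamma_i<\infty$.

Choose an integer $m\ge1$ and flag round $k$ if $\sum_i\gamma_i[n_{k+i}-m]_+>\Gamma$. In the notation of Step 2,
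$$\ln\frac{\Pi_n(\alpha)}{\Pi_n(\alpha')}=v(n-\bar\alpha),\qquad |n-\bar\alpha|\le m+[n-m]_+.$$
Unflagged rounds therefore satisfy the likelihood-ratio bound with $s=\Gamma(m+1)$. The flags depend only on $\mathbf n$, so Step 4 gives Eq. (4) with $L'=L$.

Summing the flag condition over $k$ shows that there are at most $\sum_j[n_j-m]_+$ flags. For a Poisson variable $n$ of mean $\alpha\le\mu^+\le1$,
$$\mathbb Ee^{[n-m]_+}\le1+\frac{\alpha^{m+1}}{(m+1)!}\,e^{1+(e-1)\alpha}\le1+\frac{16(\mu^+)^{m+1}}{(m+1)!}.$$
By independence given $\mathbf a$ and Markov's inequality, except with probability $\epsilon$ the number of flags is at most
$$B=\frac{16N(\mu^+)^{m+1}}{(m+1)!}+L.$$
Theorem 2 thus holds with $s=\Gamma(m+1)$, $L'=L$ and every $B_{a,x}$ replaced by $B$.
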